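\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{statement}[theorem]{Statement}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Spherical designs and local energy minima]{Spherical designs and local energy minima among periodic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the assertion of Coulangeon and Sch\"urmann that a lattice whose shells are spherical $4$-designs locally minimizes energy among periodic sets, for inverse power laws and for steep Gaussians. It is false: the lattice $\mathsf{E}_7^*$ is a counterexample for every completely monotonic potential of finite nonzero energy. We prove the criticality part of their theorem, and we determine exactly which of these lattices are local minimizers for steep potentials. We also give a short proof of their application to $\mathsf{D}_4$: this lattice is locally universally optimal among periodic sets.
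\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A crystal can be deformed by straining it as a whole, or by moving its particles relative to one another. Spherical designs are known to give stability under deformations of the first kind. This paper is about what they give for the second kind.

\subsection{Energy minimizing lattices}

An \emph{$m$-periodic set} in $\R^d$ is a disjoint union $\Lambda=\bigsqcup_{i=1}^m(t_i+L)$ of translates of a full-rank lattice $L$. Its energy for a potential $f$ is
\begin{equation}\label{energy}
E(f,\Lambda)=\frac1m\sum_{i=1}^m\ \sum_{x\in\Lambda,\ x\neq t_i}f(\norm{x-t_i}^2).
\end{equation}
The basic potentials are the Gaussians $f_c(r)=e^{-cr}$ and the inverse power laws $p_s(r)=r^{-s}$. Following Cohn and Kumar \cite{CK}, a set is \emph{universally optimal} if it minimizes energy at fixed point density for all completely monotonic $f$.

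Among lattices, Sarnak and Str\"ombergsson \cite{SS} proved that $\mathsf{D}_4$, $\mathsf{E}_8$ and the Leech lattice are local minimizers for all Gaussians. Coulangeon \cite{Cou} showed that any lattice whose shells are $4$-designs is a local minimizer among lattices for $p_s$ with $s>d/2$, and for $f_c$ with $c$ large.

\subsection{Energy minimizing periodic sets}

The main theorem of Coulangeon and Sch\"urmann extends the last result to periodic sets. The terms are defined in Section~\ref{sec:main}.

\begin{statement}[{\cite[Theorem 4.4]{CS}}]\label{claim}\quad
\begin{enumerate}
\item A lattice whose shells are $2$-designs is $f$-critical for every smooth $f$ whose energy is defined and differentiable.
\item A lattice whose shells are $4$-designs is \textup{(a)} locally $p_s$-optimal for all $s>d/2$, and \textup{(b)} locally $f_c$-optimal for all large $c$.
\end{enumerate}
\end{statement}

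They deduced that $\mathsf{D}_4$, $\mathsf{E}_8$ and the Leech lattice are locally universally optimal \cite[Theorem 4.6]{CS}. Later they reported a flaw in the proof \cite{CSerr}. We know this erratum only through the accounts in \cite{FSZ,Leb}, and we have not found a counterexample in the literature.

Three cases have since been settled by other methods. Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV} proved that $\mathsf{E}_8$ and the Leech lattice are universally optimal. Lebl\'e \cite{Leb} proved that $\mathsf{A}_2$ is optimal under small displacements, and the preprint \cite{OAI} gives its universal optimality. For $\mathsf{D}_4$ there is numerical evidence \cite{CKS}, and Luo and Wei \cite{LW} have proved global optimality among lattices. We know of no valid proof of its local optimality among periodic sets.

The aim of this paper is to decide Statement~\ref{claim} by short and elementary arguments. It cannot be proved at full strength, because \emph{both \textup{(2a)} and \textup{(2b)} are false}. Theorem~\ref{main} proves part (1), and shows that $\mathsf{E}_7^*$ violates part (2) for every $s>7/2$ and every $c>0$. It then gives a geometric condition which is necessary and sufficient for (2b), and also for (2a) with $s$ large. The condition holds for $\mathsf{A}_2$, $\mathsf{D}_4$, $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$ and the Leech lattice (Corollary~\ref{examples}). We do not know whether it implies (2a) for all $s>d/2$. For $\mathsf{D}_4$ we obtain all completely monotonic potentials (Theorem~\ref{D4}). None of the optimality results quoted above is used in the proofs.

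\section{Preliminaries}

\subsection{Parameters near a lattice}

From now on $\Lambda$ is a full-rank lattice in $\R^d$, with dual $\Lambda^*$. We write $H[x]=x^tHx$ for a symmetric matrix $H$. Representing $\Lambda$ as an $m$-periodic set amounts to choosing a sublattice $L$ of index $m$. Up to isometry, the nearby $m$-periodic sets of the same point density are
\[
e^{H/2}\{x+u(x) : x\in\Lambda\},
\]
where $H$ is a small symmetric matrix of trace zero and $u:\Lambda/L\to\R^d$ is a small function of mean zero. The pairs $(H,u)$ are the local coordinates of \cite{CS}, with the translates indexed by the group $\Lambda/L$. We denote the energy of this set by $E_f(H,u)$.

\subsection{Potentials}\label{pot}

A function $f$ on $(0,\infty)$ is \emph{completely monotonic} if $(-1)^jf^{(j)}\geq0$ for all $j\geq0$. We call it a \emph{CM potential} if moreover $f\neq0$ and $\int_1^\infty f(r^2)r^{d-1}\,dr<\infty$. The last condition says that \eqref{energy} is finite. By Bernstein's theorem \cite[Chapter IV, Theorem 12b]{Wid}, a CM potential has the form
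\begin{equation}\label{bern}
f=\int f_c\,d\nu(c)
\end{equation}
for a nonzero positive measure $\nu$ on $(0,\infty)$. Since $y^je^{-y/2}$ is bounded for $y>0$, this gives constants $C_j$ with
\begin{equation}\label{decay}
r^j\abs{f^{(j)}(r)}\leq C_jf(r/2).
\end{equation}

For a general smooth $f$, we take ``the energy is defined and differentiable'' to mean that \eqref{energy} converges absolutely and locally uniformly to a differentiable function of the parameters. Uniformity is automatic if $f\geq0$, by Dini's theorem, and also if $f(r)=O(r^{-d/2-\epsilon})$.

\subsection{Spherical designs}\label{designs}

A finite subset of a sphere centred at $0$ is a \emph{$t$-design} if every polynomial of degree at most $t$ has the same mean on it as on the sphere. The \emph{shells} of $\Lambda$ are the nonempty sets $\{w\in\Lambda:\norm w^2=\alpha\}$ with $\alpha>0$. On the sphere $\norm w^2=\alpha$, the means of $H[w]$ and of $H[w]H'[w]$ are
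\begin{equation}\label{moments}
\frac{\alpha}{d}\Tr H\qquad\text{and}\qquad\frac{\alpha^2}{d(d+2)}\bigl(\Tr H\Tr H'+2\Tr(HH')\bigr).
\end{equation}

The Weyl groups of types $\mathsf G_2$, $\mathsf F_4$, $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$ have no basic invariant of degree at most $4$ except $\norm x^2$ \cite[\S3.7]{Hum}. Averaging a polynomial over such a group shows that its orbits are $4$-designs. Hence all shells of $\mathsf{A}_2$, $\mathsf{D}_4$, $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$ and of their duals are $4$-designs. The shells of the Leech lattice are $11$-designs \cite{Ven}.

\section{Local Study of the Energy}

\subsection{The energy of a displaced lattice}

Put $\delta_w(x)=u(x+w)-u(x)$. Grouping pairs of points by their difference $w$ before the displacement, we get
\begin{equation}\label{local}
E_f(H,u)=\sum_{0\neq w\in\Lambda}\ \frac1m\sum_{x\in\Lambda/L}f\bigl(e^H[w+\delta_w(x)]\bigr).
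\end{equation}
For a CM potential, \eqref{decay} shows that near $(0,0)$ each derivative of the term indexed by $w$ is $O(f(\norm w^2/4))$. So $E_f$ is smooth and may be differentiated term by term.

\subsection{Expansion to second order}

We diagonalize the Hessian with the characters of $\Lambda/L$. This is the classical method of lattice dynamics \cite{BH}, which Lebl\'e \cite{Leb} also uses for $\mathsf{A}_2$. The term in $H$ is the one found in \cite{Cou,SS}. For $k,v\in\R^d$ set
\begin{align*}
\omega_k(w)&=\abs{1-e^{2\pi i\,k\cdot w}}^2=2-2\cos(2\pi\,k\cdot w),\\
\Phi_f(k,v)&=\sum_{0\neq w\in\Lambda}\omega_k(w)\Bigl(2f''(\norm w^2)(w\cdot v)^2+f'(\norm w^2)\norm v^2\Bigr),\\
\kappa_f&=\sum_{0\neq w\in\Lambda}\Bigl(\frac{2}{d+2}\norm w^4f''(\norm w^2)+\norm w^2f'(\norm w^2)\Bigr).
\end{align*}

\begin{lemma}\label{taylor}
Let $f$ be a CM potential, and let all shells of $\Lambda$ be $4$-designs. Write $u(x)=\sum_k(v_k+iv_k')e^{2\pi i\,k\cdot x}$ with $v_k,v'_k\in\R^d$, where $k$ runs over the nonzero classes of $L^*/\Lambda^*$. Then
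\[
E_f(H,u)=E_f(0,0)+\frac{\kappa_f}{2d}\Tr(H^2)+\sum_k\bigl(\Phi_f(k,v_k)+\Phi_f(k,v_k')\bigr)+o\bigl(\norm{(H,u)}^2\bigr).
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_w(x)$. Up to terms of order three,
\[
e^H[w+\delta]=\norm w^2+\bigl(H[w]+2w\cdot\delta\bigr)+\bigl(\tfrac12H^2[w]+2w^tH\delta+\norm\delta^2\bigr).
\]
Insert this in \eqref{local} and expand $f$. Terms linear in $\delta$ have mean zero over $x$. With $f'$ and $f''$ evaluated at $\norm w^2$, the remaining terms of orders one and two are
\[
\sum_wf'H[w]+\frac12\sum_w\bigl(f''H[w]^2+f'H^2[w]\bigr)+\sum_w\frac1m\sum_x\bigl(2f''(w\cdot\delta)^2+f'\norm\delta^2\bigr).
\]
By \eqref{moments} and $\Tr H=0$, the first term vanishes and the second is $\kappa_f\Tr(H^2)/2d$. The Fourier coefficients of $\delta_w$ are $(e^{2\pi i\,k\cdot w}-1)(v_k+iv_k')$, so Parseval's identity evaluates the third.
\end{proof}

\begin{lemma}\label{test}
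Let $f$ and $\Lambda$ be as in Lemma~\ref{taylor}.
\begin{enumerate}
\item If $\kappa_f>0$, and $\Phi_f(k,v)>0$ for all $k\notin\Lambda^*$ and all unit vectors $v$, then $E_f$ has a strict local minimum at $(0,0)$ for every $L$.
\item If $\Phi_f(k,v)<0$ for some $k\in\Q\Lambda^*$ and some $v$, then there is an $L$ for which $E_f$ has no local minimum at $(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the quadratic form in Lemma~\ref{taylor} is positive definite. In case (2) take $L=\{x\in\Lambda:k\cdot x\in\Z\}$, $H=0$ and $u(x)=\epsilon v\cos(2\pi\,k\cdot x)$.
\end{proof}

\begin{rem}
In \cite[Lemma 3.1]{CS} the displacement $\delta_w$ in \eqref{local} is replaced by $\delta_y$, with $y$ averaged over $\Lambda/L$ independently of $w$. This turns the weight $\omega_k(w)$ into the constant $2$. The true weight varies along a shell, so the design property does not evaluate $\Phi_f$. The same point is made in \cite{Leb}.
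\end{rem}

\section{Main Results}\label{sec:main}

The first two notions below are those of \cite{CS}. The third is the hypothesis missing from Statement~\ref{claim}(2b).

\begin{defn}
A lattice $\Lambda$ is \emph{$f$-critical}, respectively \emph{locally $f$-optimal}, if $(0,0)$ is a critical point, respectively a local minimum, of $E_f$ for every sublattice $L$ of finite index.
\end{defn}

\begin{defn}
A lattice $\Lambda$ is \emph{braced} if, for every unit vector $v$, every nonzero $x\in\Lambda$ is a sum of vectors $w\in\Lambda$ with $\norm w\leq\norm x$ and $w\cdot v\neq0$.
\end{defn}

\begin{theorem}\label{main}\quad
\begin{enumerate}
\item\label{one} If all shells of $\Lambda$ are $2$-designs, then $\Lambda$ is $f$-critical for every smooth $f$ whose energy is defined and differentiable, and in particular for every CM potential.
\item\label{two} All shells of $\mathsf{E}_7^*$ are $4$-designs, but there is no CM potential $f$ for which $\mathsf{E}_7^*$ is locally $f$-optimal. It is not even a local minimizer among $2$-periodic sets.
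\item\label{three} Let all shells of $\Lambda$ be $4$-designs.
\begin{enumerate}
\item\label{threea} If $\Lambda$ is braced, it is locally $f_c$-optimal and locally $p_s$-optimal for all large $c$ and $s$.
\item\label{threeb} If $\Lambda$ is not braced, then for all large $c$ and $s$ it is neither.
\end{enumerate}
The thresholds for $c$ and $s$ depend only on $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{one}) Write the differential of $E_f$ at $(0,0)$ as $\Tr(GH)+\ell(u)$, with $G$ symmetric of trace zero. By \eqref{local}, the linear form $\ell$ takes the same value on all the shifts $u(\cdot+y)$, $y\in\Lambda/L$. These shifts add up to zero, so $\ell=0$.

If the series can be differentiated term by term, as for CM potentials, then $\Tr(GH)=\sum_wf'(\norm w^2)H[w]=0$ by \eqref{moments}, and we are done. In general, put $G_U=UGU^t$ for $U\in O(d)$, and consider the Haar integral
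\[
J(w)=\int_{O(d)} f\bigl(e^{\epsilon G_U}[w]\bigr)\,G_U\,dU .
\]
This symmetric matrix has trace zero, and $J(Vw)=VJ(w)V^t$ for $V\in O(d)$. It is therefore a function of $\norm w$ times $ww^t-\frac1d\norm w^2\id$, and its sum over each shell vanishes. Thus $\int E_f(\epsilon G_U,0)\,G_U\,dU=0$ for all small $\epsilon$. Multiply by $G$, take the trace, and keep the term of order $\epsilon$. This gives $\int\Tr(GG_U)^2\,dU=0$, so $G=0$.

\medskip
(\ref{two}) The shells are $4$-designs by Section~\ref{designs}. In $\R^7$ define
\begin{gather*}
M=\bigl\{(x,n/\sqrt2) : x\in\Z^6,\ n\in\Z,\ x_1+\dots+x_6+n\text{ even}\bigr\},\\
h_t=(\tfrac12,\dots,\tfrac12,t),\qquad \Gamma_t=M\sqcup(M+h_t).
\end{gather*}
The sets $\Gamma_t$ are $2$-periodic and all have the same point density. Since $2h_0\in M$, the set $\Gamma_0$ is a lattice, of covolume $1/\sqrt2$. In standard coordinates the $126$ roots of $\mathsf E_7$ are $\pm e_i\pm e_j$ for $i<j\leq6$, the vectors $\pm\sqrt2e_7$, and the vectors $(\pm\frac12,\dots,\pm\frac12,\pm\frac1{\sqrt2})$ with an odd number of minus signs in the first six places. They have integral inner products with $M$ and with $h_0$. Hence $\Gamma_0\subseteq\mathsf E_7^*$, and equality holds because the covolumes agree.

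As $M=-M$, we have $E(f,\Gamma_t)=E(f,M)+\sum_{w\in M+h_t}f(\norm w^2)$. The substitution $x_1\mapsto-1-x_1$ preserves $(x_1+\frac12)^2$ and changes the parity of $x_1+\dots+x_6+n$. So dropping the parity condition just doubles the last sum. For a Gaussian the sum then factors:
\[
E(f_c,\Gamma_t)=E(f_c,M)+\frac12\Bigl(\sum_{j\in\Z}e^{-c(j+1/2)^2}\Bigr)^6\sum_{n\in\Z}e^{-c(t+n/\sqrt2)^2}.
\]
By Poisson summation,
\[
\sum_{n\in\Z}e^{-c(t+n/\sqrt2)^2}=\sqrt{\frac{2\pi}c}\,\sum_{j\in\Z}e^{-2\pi^2j^2/c}\cos(2\sqrt2\,\pi jt).
\]
Therefore $E(f_c,\Gamma_t)<E(f_c,\Gamma_0)$ for all $c>0$ and $0<t<1/\sqrt2$. By \eqref{bern}, the same strict inequality holds for every CM potential.

\medskip
(\ref{three}) Let $f$ be $f_c$ or $p_s$. Every term of $\kappa_f$ is positive if $2c\norm w^2>d+2$ for all nonzero $w\in\Lambda$, respectively if $s>d/2$. By Lemma~\ref{test}, it remains to find the sign of $\Phi_f$. Put $\psi=-f'$ and $\lambda=2f''/\psi$, so that
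\[
\psi(r)=ce^{-cr},\quad\lambda(r)=2c,\qquad\text{respectively}\qquad\psi(r)=sr^{-s-1},\quad\lambda(r)=2(s+1)/r.
\]
These functions are positive and nonincreasing, and for a unit vector $v$
\begin{equation}\label{sign}
\Phi_f(k,v)=\sum_{w\neq0}\omega_k(w)\,\psi(\norm w^2)\bigl(\lambda(\norm w^2)(w\cdot v)^2-1\bigr).
\end{equation}

(\ref{threea}) We compare weights along paths, as is done for random walks in \cite{DS}. Choose $R$ such that the finite set $X=\{w\in\Lambda:0<\norm w\leq R\}$ contains a basis of $\Lambda$. Given $v$, decompose each element of $X$ as in the definition of a braced lattice. The same decompositions serve for all nearby $v$, so by compactness finitely many serve for the whole unit sphere. Any longer $x\in\Lambda$ is a sum of $O(\norm x)$ elements of $X$. Hence there are $C,\tau>0$, depending only on $\Lambda$, with the following property. For every unit $v$, each nonzero $x\in\Lambda$ is a sum of at most $C\norm x$ lattice vectors $w$ with
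\[
\norm w\leq\min(\norm x,R),\qquad\abs{w\cdot v}\geq\tau.
\]
The function $\sqrt{\omega_k}$ is subadditive, so one of these summands satisfies $\omega_k(x)\leq C^2\norm x^2\omega_k(w)$. Set
\[
P=\sum_{w\in X}\omega_k(w)\,\psi(\norm w^2)(w\cdot v)^2.
\]
Bounding $P$ below by the term of that one summand, we obtain
\begin{equation}\label{path}
\omega_k(x)\leq\frac{C^2\norm x^2}{\tau^2\,\psi(\min(\norm x,R)^2)}\,P.
\end{equation}
In particular $P>0$ if $k\notin\Lambda^*$. Applying \eqref{path} to the negative terms of \eqref{sign} gives
\[
\Phi_f(k,v)\geq\bigl(\lambda(R^2)-K\bigr)P,\qquad K=\frac{C^2}{\tau^2}\sum_{x\neq0}\frac{\norm x^2\,\psi(\norm x^2)}{\psi(\min(\norm x,R)^2)}.
\]
The number $K$ is independent of $k$ and $v$. It is finite and nonincreasing as a function of $c>0$, respectively of $s>d/2$, while $\lambda(R^2)$ tends to infinity. So Lemma~\ref{test}(1) applies for large $c$ and $s$.

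(\ref{threeb}) There are a unit vector $v$ and an $x\in\Lambda$ outside the subgroup $N$ generated by the $w\in\Lambda$ with $\norm w\leq\norm x$ and $w\cdot v\neq0$. Characters of finite order separate the points of the finitely generated abelian group $\Lambda/N$. So there is a $k\in\Q\Lambda^*$ such that $\omega_k$ vanishes on $N$ but not at $x$. Let $\alpha\leq\norm x^2$ be the least value of $\norm w^2$ for $w\in\Lambda$ with $\omega_k(w)\neq0$. The vectors attaining it lie outside $N$, so they are orthogonal to $v$. Divide \eqref{sign} by $\psi(\alpha)$. The longer vectors then contribute an amount which is exponentially small in $c$, respectively $s$. Hence
\[
\frac{\Phi_f(k,v)}{\psi(\alpha)}\longrightarrow-\sum_{\norm w^2=\alpha}\omega_k(w)<0,
\]
and Lemma~\ref{test}(2) applies.
\end{proof}

\begin{rem}
Sliding one coset against another is familiar from the floating lattices of \cite{Sch}. At $t=1/(2\sqrt2)$ our path reaches the set $\mathsf D_7^+(1/\sqrt2)$ of \cite{CKS}. The example also refutes two related assertions.

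The first is \cite[Corollary 4.5]{CS}, by which local universal optimality passes from lattices to periodic sets when the shells are $4$-designs. For $\mathsf E_7^*$, of minimal squared length $3/2$, the terms of $\kappa_{f_c}$ are positive when $c>3$. For $c\leq3$, Poisson summation shows that $\kappa_{f_c}$ is a positive multiple of the constant $\kappa_{f_{\pi^2/c}}$ of $\mathsf E_7$, whose terms are positive because $\pi^2/c>9/4$. By \eqref{bern}, $\mathsf E_7^*$ is a local minimizer among lattices for every CM potential.

The second is \cite[Theorem 1.2]{CS}, quoted there from \cite{Sch}, by which a lattice whose minimal vectors form a $4$-design locally maximizes packing density among periodic sets. In $\Gamma_t$, multiply the last coordinate of $M$ by $\sqrt{1+2t^2}$ and keep $h_t$. For small $t$ the minimal squared distance is $\frac32+t^2$. The packing density is thus that of $\mathsf E_7^*$ times $(1+\frac23t^2)^{7/2}(1+2t^2)^{-1/2}=1+\frac43t^2+O(t^4)$.
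\end{rem}

The condition in Theorem~\ref{main}(\ref{three}) is easy to check for the classical lattices.

\begin{corollary}\label{examples}
The lattices $\mathsf{A}_2$, $\mathsf{D}_4$, $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$ and the Leech lattice are braced. Hence they are locally $f_c$-optimal and locally $p_s$-optimal for all large $c$ and $s$.
\end{corollary}

\begin{proof}
These lattices are integral and generated by their minimal vectors \cite{SPLAG}. The minimal squared length is $\alpha=2$ for the root lattices and $\alpha=4$ for the Leech lattice. So we need only decompose a minimal vector $x$ orthogonal to the unit vector $v$. For this it suffices to find a minimal $w$ with $w\cdot v\neq0$ and $w\cdot x\geq\alpha/2$, and to write $x=w+(x-w)$.

By \eqref{moments}, the mean of $(w\cdot v)^2(w\cdot x)^2$ over the minimal vectors is $\alpha^3/(d(d+2))>0$. After a change of sign of $w$ if necessary, this settles the root lattices. For the Leech lattice the mean of $(w\cdot v)^2(w\cdot x)^4$ is also the spherical one, which is larger by the factor $3\alpha^2/(d+4)=12/7>1$. So some minimal $w$ with $w\cdot v\neq0$ has $\abs{w\cdot x}\geq2$.
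\end{proof}

For $\mathsf D_4$ we can remove the restriction to steep potentials. We need some classical facts about Jacobi's theta functions \cite[Chapter XXI]{WW}, which we derive in the form required.

\begin{lemma}\label{theta}
Let $c>0$, $q=e^{-c}$, $a(t)=\sum_{n\in\Z}q^{n^2}e^{int}$ and $b(t)=a(t+\pi)$, for real $t$. Then $a$ and $b$ are even and positive, and $a(t)b(t)\geq a(0)b(0)$. Moreover there are constants $\gamma\geq0$ and $\mu>\frac1{2c}$ such that
\[
(\log a)''=\gamma\,\frac{b^2}{a^2}-\mu,\qquad(\log b)''=\gamma\,\frac{a^2}{b^2}-\mu.
\]
\end{lemma}

\begin{proof}
Jacobi's triple product reads
\[
a(t)=\prod_{n\geq1}(1-q^{2n})(1+2q^{2n-1}\cos t+q^{4n-2}).
\]
It gives the first assertions, since the factors of $ab$ that depend on $t$ are $(1+q^{4n-2})^2-4q^{4n-2}\cos^2t$.

Put $g(t)=\sum_{n\in\Z+1/2}q^{n^2}e^{int}$, and $\eta_j(t)=\sum_{n\in2\Z+j}q^{n^2/2}e^{int}$ for $j=0,1$. Multiplying series, and indexing by the sum and the difference of the two indices, we find
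\[
a(t+y)a(t-y)=\eta_0(t)\eta_0(y)+\eta_1(t)\eta_1(y),\qquad g(y)^2=\eta_1(0)\eta_0(y)+\eta_0(0)\eta_1(y).
\]
A shift by $\pi$ fixes $\eta_0$ and changes the sign of $\eta_1$. So these identities also express $a(t)^2$, $b(t)^2$ and $g(y+\pi)^2$, and substitution gives the addition formula
\[
g(0)^2\,a(t+y)a(t-y)=a(t)^2g(y)^2+b(t)^2g(y+\pi)^2.
\]
The function $g$ is real and even, and $g(\pi)=0$. Comparing coefficients of $y^2$ yields the formula for $(\log a)''$, with
\[
\gamma=\frac{g'(\pi)^2}{g(0)^2},\qquad\mu=-\frac{g''(0)}{g(0)}=-\frac{\partial}{\partial c}\log g(0).
\]
The formula for $(\log b)''$ follows by a shift. Finally, let $\tilde q=e^{-\pi^2/c}$. Poisson summation and the triple product give
\[
g(0)=\sqrt{\pi/c}\,\sum_{n\in\Z}(-1)^n\tilde q^{\,n^2}=\sqrt{\pi/c}\,\prod_{n\geq1}(1-\tilde q^{\,2n})(1-\tilde q^{\,2n-1})^2.
\]
Each factor of the product has negative derivative in $c$. Hence $\mu>\frac1{2c}$.
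\end{proof}

\begin{theorem}\label{D4}
The root lattice $\mathsf D_4$ is locally universally optimal: it is locally $f$-optimal for every CM potential $f$, and the local minima are strict.
\end{theorem}

\begin{proof}
We use $\mathsf D_4=\{w\in\Z^4:w_1+\dots+w_4\text{ even}\}$; rescaling the lattice only replaces $f$ by another CM potential. Fix $c>0$ and keep the notation of Lemma~\ref{theta}. For $\xi\in\R^4$ define
\[
\Theta(\xi)=\sum_{w\in\mathsf D_4}q^{\norm w^2}\cos(\xi\cdot w)=\frac{A+B}2,\qquad A=\prod_{j=1}^4a(\xi_j),\quad B=\prod_{j=1}^4b(\xi_j).
\]
Let $v=(v_1,\dots,v_4)$ be a unit vector, and let $r_j=b(\xi_j)^2/a(\xi_j)^2$. Since
\[
\partial_v^2A=A\,\partial_v^2\log A+A\,(\partial_v\log A)^2\geq A\,\partial_v^2\log A,
\]
and likewise for $B$, Lemma~\ref{theta} and the inequality of arithmetic and geometric means give
\begin{equation}\label{amgm}
(\partial_v^2+\mu)\,\Theta(\xi)\ \geq\ \gamma\sum_{j=1}^4v_j^2\,\frac{Ar_j+B/r_j}{2}\ \geq\ \gamma\sqrt{AB}\ \geq\ \gamma\,a(0)^2b(0)^2.
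\end{equation}
At $\xi=0$ all three inequalities are equalities. Indeed, there $\partial_vA=\partial_vB=0$, and $Ar_j=B/r_j=a(0)^2b(0)^2$ because the dimension is four. So the left side of \eqref{amgm} is smallest at $\xi=0$. With $\xi=2\pi k$, this says
\[
\sum_w\omega_k(w)\,q^{\norm w^2}(w\cdot v)^2\geq\mu\sum_w\omega_k(w)\,q^{\norm w^2}.
\]
By \eqref{sign}, it follows that
\begin{equation}\label{gap}
\Phi_{f_c}(k,v)\geq c\,(2c\mu-1)\sum_w\omega_k(w)\,q^{\norm w^2},
\end{equation}
which is positive for all $k\notin\mathsf D_4^*$.

Next take $k=\epsilon z$, with $z$ a unit vector orthogonal to $v$. Divide \eqref{gap} by $(2\pi\epsilon)^2$ and let $\epsilon\to0$. By dominated convergence, $\omega_k(w)$ is replaced by $(z\cdot w)^2$. The left side becomes $\kappa_{f_c}/4$, by \eqref{moments}, and the right side has a positive limit. So $\kappa_{f_c}>0$.

For a CM potential \eqref{bern}, we have $\Phi_f=\int\Phi_{f_c}\,d\nu(c)$ and $\kappa_f=\int\kappa_{f_c}\,d\nu(c)$, with absolute convergence by \eqref{decay}. Both strict inequalities therefore hold for $f$, and Lemma~\ref{test}(1) completes the proof.
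\end{proof}

Together with \cite{CKMRV}, which covers $\mathsf E_8$ and the Leech lattice, this shows that \cite[Theorem 4.6]{CS} is true, although the general assertion from which it was derived is false.

\end{document}
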